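\documentclass[12pt]{amsart}
\usepackage[textwidth=400pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb Z}
\newcommand\A{\mathbb A}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}

\begin{document}
\title[Dilations and rank stability]{Dilations and rank stability of preprojective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
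We study representations of a double quiver which satisfy the moment map equation up to an error of rank $r$. If the quiver is wild, we show that such a representation is a corner of an exact solution with $O(r)$ additional dimensions, however large the original dimension is. Hence the preprojective algebra of every wild quiver is stable in the rank metric, with a linear rate.

Next, we determine which deformed preprojective algebras of wild quivers are rank-stable: all of them in positive characteristic, and only the undeformed one in characteristic zero. Finally, we show that in characteristic zero the Euclidean quivers are the only ones whose preprojective algebra fails to be rank-stable with a linear rate.
\end{abstract}

\maketitle

\section{Introduction}

A system of equations in matrices is called \emph{stable} if every approximate solution is close to an exact one, uniformly in the size of the matrices. In this paper, errors are measured by their rank. This is the setting of the linear sofic groups and algebras of G.~Arzhantseva and L.~P\u{a}unescu \cite{AP}. The best known example is the equation $[A,B]=0$, which was studied for self-adjoint and unitary matrices by G.~Elek and \L.~Grabowski \cite{EG}. A general theory was developed by T.~Bauer, G.~Blachar, and B.~Greenfeld \cite{BBG}, who proved in particular that finite-dimensional associative algebras are rank-stable.

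The commutator is the moment map of the quiver with one vertex and one loop. We consider the stability problem for the moment map
\[
\mu(x)=\sum_{h\in Q}[x_h,x_{h^*}]
\]
of an arbitrary finite connected quiver $Q$ with vertex set $I$, over an algebraically closed field $K$. The solutions of $\mu(x)=0$ are the modules over the preprojective algebra $\Pi(Q)$. For $\lambda\in K^I$, the solutions of $\mu(x)=\lambda$ are the modules over the deformed preprojective algebra $\Pi^\lambda(Q)$ of \cite{CBH}. If $Q$ is Dynkin, then $\Pi(Q)$ is finite-dimensional and the theorem of \cite{BBG} applies. Our goal is to solve the stability problem for all \emph{wild} quivers, i.e.~those which are neither Dynkin nor Euclidean, and for all $\lambda$. We are not aware of a published result in this case.

It turns out that an approximate solution does not have to be changed at all. It suffices to add a few rows and columns to it. Let $x$ be a representation of the double quiver $\overline Q$ on an $I$-graded vector space $V$. A \emph{dilation} of $x$ is a representation on some $V\oplus W$ of the form
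\[
\hat x_h=\begin{pmatrix}x_h&*\\ *&*\end{pmatrix}.
\]
For $w\in\Z^I$ and $i\in I$, we put
\[
\delta_i(w):=\sum_{h\in\overline Q,\ t(h)=i}w_{s(h)}-2w_i.
\]

\begin{theorem}\label{main}
Let $Q$ be wild, let $x$ be a representation of $\overline Q$ on $V$, and let $Z=(Z_i)$ be a graded endomorphism of $V$. Let $W$ be a graded vector space whose dimension vector $w$ satisfies
\[
w_i\geq2\quad\text{and}\quad\delta_i(w)\geq\rk\big(Z_i-\mu(x)_i\big)\quad\text{for all }i\in I.
\]
Then, for every graded endomorphism $Z'$ of $W$ with $\tr Z+\tr Z'=0$, there is a dilation $\hat x$ of $x$ to $V\oplus W$ such that $\mu(\hat x)=Z\oplus Z'$.
\end{theorem}

The trace condition is necessary. No genericity is required of $x$, and the conditions on $w$ do not involve $\dim V$. As an example, take the quiver with one vertex and $g\geq2$ loops. If $A_j,B_j$ are $n\times n$ matrices and $\sum_{j=1}^g[A_j,B_j]$ has rank $r$, then they are the upper left corners of matrices of size
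\begin{equation}\label{loops}
n+\max\Big\{2,\Big\lceil\frac r{2g-2}\Big\rceil\Big\}
\end{equation}
satisfying $\sum_j[\hat A_j,\hat B_j]=0$. No size below $n+r/(2g)$ is possible (Remark \ref{lower}). For $g=1$, such dilations are the commuting extensions of I.~Degani, J.~Schiff, and D.~Tannor \cite{DST}, and the lower bound is in essence due to V.~Strassen \cite{Str}.

As in \cite{BBG}, our notion of rank stability allows a small change of dimension (Definition \ref{stable}). We speak of a \emph{linear rate} if the distance to an exact solution is at most a constant times the rank of the error. This is the best rate possible.

\begin{theorem}\label{deformed}
Let $Q$ be wild and $\lambda\in K^I$.
\begin{enumerate}
\item[$\mathrm{(i)}$] If $\lambda=0$ or $\operatorname{char}K>0$, then $\Pi^\lambda(Q)$ is rank-stable with a linear rate.
\item[$\mathrm{(ii)}$] If $\lambda\neq0$ and $\operatorname{char}K=0$, then $\Pi^\lambda(Q)$ is not rank-stable.
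\end{enumerate}
\end{theorem}

Next, we compare this with the remaining quivers. The result is that the rate of stability detects the Euclidean diagrams.

\begin{theorem}\label{trichotomy}
Let $\operatorname{char}K=0$. Then $\Pi(Q)$ is rank-stable with a linear rate if and only if $Q$ is not Euclidean.
\end{theorem}

For Euclidean quivers we only prove a lower bound of square root type (Proposition \ref{euclid}). We do not decide whether their preprojective algebras are rank-stable with a slower rate. In particular, this paper does not settle the stability problem for $[A,B]=0$.

There is a parallel with equations in permutations. The relation $\sum_j[A_j,B_j]=0$ is the additive form of the surface group relation. N.~Lazarovich, A.~Levit, and Y.~Minsky \cite{LLM} proved that hyperbolic surface groups are stable in permutations when extra points are allowed, with a rate that is linear up to a logarithm. On the other hand, O.~Becker and J.~Mosheiff \cite{BM} showed that the rate for $\Z^2$ is polynomial and not linear.

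Our method is algebraic. We place a simple $\Pi(Q)$-module on $W$, provided by a theorem of W.~Crawley-Boevey, and factor the error through the cohomology of a three-term complex attached to this module. This solves the equations on $V$ identically. We then rescale the module. The limit of the remaining equations at infinity has a smooth solution, for every $x$.

\medskip

\noindent\textbf{Notation.} All vector spaces are finite-dimensional over $K$. Quivers are finite and connected, and may have loops and multiple arrows. The quiver with one vertex and one loop counts as Euclidean. For $u\in\Z^I$ we write $|u|=\sum_i|u_i|$ and $\lambda\cdot u=\sum_i\lambda_iu_i\in K$.

\section{Representations of double quivers}

In this section we fix our conventions and collect the facts from \cite{CB} that we need.

\medskip

\noindent\emph{The moment map.} The double $\overline Q$ is obtained from $Q$ by adding a reverse arrow $h^*$ for each arrow $h$. Let $H$ be its set of arrows, with source and target maps $s,t$. We extend $*$ to an involution of $H$, and set $\eps(h)=1$ and $\eps(h^*)=-1$ for $h\in Q$. For an $I$-graded vector space $V$, let
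\[
\Rep(V)=\bigoplus_{h\in H}\Hom(V_{s(h)},V_{t(h)}),\qquad
\End(V)=\bigoplus_{i\in I}\End(V_i).
\]
We denote the subspace of elements of total trace zero by $\End(V)_0$. The moment map is
\[
\mu:\Rep(V)\longrightarrow\End(V)_0,\qquad
\mu(x)_i=\sum_{t(h)=i}\eps(h)x_hx_{h^*}.
\]
Put $\widetilde V_i=\bigoplus_{t(h)=i}V_{s(h)}$. Then $\mu(x)_i$ is the composition
\begin{equation}\label{complex}
V_i\xrightarrow{\ \alpha_i(x)\ }\widetilde V_i\xrightarrow{\ \beta_i(x)\ }V_i,
\end{equation}
where $\alpha_i(x)$ has components $x_{h^*}$ and $\beta_i(x)$ has components $\eps(h)x_h$. If $\mu(x)=0$, then \eqref{complex} is a complex. It is familiar from H.~Nakajima's work on quiver varieties \cite{Nak}.

The quiver $Q$ is wild exactly when the adjacency matrix of $\overline Q$ has spectral radius greater than $2$. In this case, a rational approximation of a Perron--Frobenius eigenvector gives a vector $w\in\Z^I$ with
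\[
w_i>0\quad\text{and}\quad\delta_i(w)>0\quad\text{for all }i\in I.
\]
We call such a vector \emph{interior}. The interior vectors are the lattice points of a non-empty open cone, so they span $\mathbb Q^I$.

\medskip

\noindent\emph{Simple modules.} The following is the case $\lambda=0$ of \cite[Thm.~1.2 and Thm.~8.1]{CB}, for dimension vectors with full support.

\begin{theorem}[Crawley-Boevey]\label{CB}
Let $w\in\Z_{>0}^I$ satisfy $\delta_i(w)\geq0$ for all $i$. Then $\Pi(Q)$ has a simple module of dimension vector $w$, except possibly in the following cases:
\begin{enumerate}
\item[$\mathrm{(a)}$] $Q$ is Euclidean,
\item[$\mathrm{(b)}$] some arrow disconnects $Q$ when removed, and $w_j=1$ for one of its end points $j$.
\end{enumerate}
\end{theorem}

Here (a) contains case (I) of \cite[Thm.~8.1]{CB}, and (b) contains cases (II) and (III). We use simple modules through two standard properties.

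\begin{lemma}\label{simple}
Let $Q$ be wild, and let $W$ have dimension vector $w$ with $w_i\geq2$ and $\delta_i(w)\geq0$ for all $i$. Then there is a $y^0\in\Rep(W)$ with $\mu(y^0)=0$ such that:
\begin{enumerate}
\item[$\mathrm{(i)}$] $\alpha_i(y^0)$ is injective and $\beta_i(y^0)$ is surjective for all $i$,
\item[$\mathrm{(ii)}$] $d\mu_{y^0}:\Rep(W)\to\End(W)_0$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{CB} we can take $y^0$ to be simple. Any line in the kernel of $\alpha_i(y^0)$ is a submodule. Any hyperplane of $W_i$ containing the image of $\beta_i(y^0)$ gives a one-dimensional quotient module. Since $\dim W\geq2$, neither can exist. This proves (i).

For $\varphi\in\End(W)$ and $\eta\in\Rep(W)$, we have
\[
\tr\big(\varphi\,d\mu_{y^0}(\eta)\big)
=\sum_{h\in H}\eps(h)\tr\big(\eta_h\,(y^0_{h^*}\varphi_{t(h)}-\varphi_{s(h)}y^0_{h^*})\big).
\]
Therefore the annihilator of the image of $d\mu_{y^0}$ under the trace pairing consists of the endomorphisms of the module $y^0$. By Schur's lemma these are the scalars. The trace pairing on $\End(W)$ is non-degenerate in every characteristic, so the image is $\End(W)_0$.
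\end{proof}

\noindent\emph{Rank stability.} Let $x,x'$ be representations of $\overline Q$ on the spaces $(K^{v_i})_i$ and $(K^{v'_i})_i$. Matrices of different sizes are compared by appending zero rows and columns. We define
\begin{align*}
\dist(x,x')&:=|v-v'|+\sum_{h\in H}\rk(x_h-x'_h),\\
\df_\lambda(x)&:=\sum_{i\in I}\rk\big(\mu(x)_i-\lambda_i\big),\\
D_\lambda(x)&:=\min\{\dist(x,x')\mid\mu(x')=\lambda\}.
\end{align*}
The minimum runs over representations of all dimension vectors, including zero.

\begin{definition}\label{stable}
The algebra $\Pi^\lambda(Q)$ is \emph{rank-stable} if for every $\gamma>0$ there is a $\kappa>0$ such that, for all $v$ and all $x$ of dimension vector $v$,
\[
\df_\lambda(x)\leq\kappa|v|\quad\Longrightarrow\quad D_\lambda(x)\leq\gamma|v|.
\]
It is rank-stable \emph{with a linear rate} if there is a constant $C$ such that $D_\lambda(x)\leq C\df_\lambda(x)$ for all $x$.
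\end{definition}

This is the notion of \cite{BBG}, with the vertex idempotents built into the grading. Each $x_h$ occurs twice in the formula for $\mu(x)$, so we always have
\begin{equation}\label{trivial}
\df_\lambda(x)\leq2D_\lambda(x).
\end{equation}

\section{Dilations for wild quivers}

In this section we prove Theorem \ref{main}. We first write the moment map equation in blocks, and then solve it near infinity.

\subsection{The block equations}

We look for a dilation of the form
\begin{equation}\label{ansatz}
\hat x_h=\begin{pmatrix}x_h&e_h\\ f_h&\tau^{-1}y_h\end{pmatrix},
\end{equation}
where $\tau\in K^*$, $y\in\Rep(W)$, $e_h:W_{s(h)}\to V_{t(h)}$, and $f_h:V_{s(h)}\to W_{t(h)}$. Giving all $e_h$ and $f_h$ is the same as giving, for each $i\in I$, the two maps
\[
E_i=(\eps(h)e_h)_{t(h)=i}:\widetilde W_i\to V_i,\qquad
F_i=(f_{h^*})_{t(h)=i}:V_i\to\widetilde W_i.
\]
Multiplying out, the equation $\mu(\hat x)=Z\oplus Z'$ is equivalent to the following four equations at each vertex:
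\begin{align}
E_iF_i&=Z_i-\mu(x)_i,\label{VV}\\
\beta_i(y)F_i+\tau\sum_{t(h)=i}\eps(h)f_hx_{h^*}&=0,\label{WV}\\
E_i\alpha_i(y)+\tau\sum_{t(h)=i}\eps(h)x_he_{h^*}&=0,\label{VW}\\
\mu(y)_i+\tau^2\Big(\sum_{t(h)=i}\eps(h)f_he_{h^*}-Z'_i\Big)&=0.\label{WW}
\end{align}
We have cleared denominators, so these equations also make sense for $\tau=0$. There is one relation among them.

\begin{lemma}\label{trace}
Suppose that \eqref{VV} holds for all $i$ and that $\tr Z+\tr Z'=0$. Then the left hand sides of \eqref{WW} form an element of $\End(W)_0$, for all $y$ and $\tau$.
\end{lemma}

\begin{proof}
We have $\tr\mu(x)=\tr\mu(y)=0$. Replacing $h$ by $h^*$ gives
\begin{align*}
\sum_{h\in H}\eps(h)\tr(f_he_{h^*})
&=-\sum_{h\in H}\eps(h)\tr(e_hf_{h^*})\\
&=-\sum_{i\in I}\tr(E_iF_i)=-\tr Z=\tr Z'.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{lower}
Equation \eqref{VV} shows that a dilation can only exist if
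\[
\rk\big(Z_i-\mu(x)_i\big)\leq\dim\widetilde W_i=\delta_i(w)+2w_i\quad\text{for all }i.
\]
For the quiver with $g$ loops, this is the lower bound stated after \eqref{loops}.
\end{remark}

\subsection{Solving the equations}

If $V$ is much larger than $W$, then \eqref{VV} consists of far more scalar equations than there are unknowns. We therefore restrict $(E,F)$ to an affine space on which \eqref{VV} holds identically. The hypothesis on $\delta_i(w)$ leaves enough room in this affine space to solve \eqref{WV} and \eqref{VW}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $y^0$ be as in Lemma \ref{simple}. For each $i$, choose a decomposition
\[
\widetilde W_i=S_i\oplus M_i\oplus P_i,\qquad
S_i=\im\alpha_i(y^0),\qquad S_i\oplus M_i=\ker\beta_i(y^0).
\]
By Lemma \ref{simple}(i), the maps
\begin{equation}\label{isos}
\alpha_i(y^0):W_i\longrightarrow S_i,\qquad
\beta_i(y^0):P_i\longrightarrow W_i
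\end{equation}
are isomorphisms. In particular $\dim M_i=\delta_i(w)$. By hypothesis, we can therefore fix a factorization
\[
Z_i-\mu(x)_i=a_ib_i,\qquad b_i:V_i\to M_i,\qquad a_i:M_i\to V_i.
\]

We introduce unknown linear maps $p_i:V_i\to P_i$ and $q_i:S_i\to V_i$. With respect to the above decomposition, we set
\[
E_i=\begin{pmatrix}q_i&a_i&0\end{pmatrix},\qquad
F_i=\begin{pmatrix}0\\ b_i\\ p_i\end{pmatrix}.
\]
Then $E_iF_i=a_ib_i$, so \eqref{VV} holds for all $p$ and $q$. Consider the vector spaces
\begin{align*}
\mathcal U&=\bigoplus_i\Hom(V_i,P_i)\oplus\bigoplus_i\Hom(S_i,V_i)\oplus\Rep(W),\\
\mathcal T&=\bigoplus_i\Hom(V_i,W_i)\oplus\bigoplus_i\Hom(W_i,V_i)\oplus\End(W)_0.
\end{align*}
By Lemma \ref{trace}, the left hand sides of \eqref{WV}, \eqref{VW}, and \eqref{WW} define a polynomial map
\[
\Psi:\A^1\times\mathcal U\longrightarrow\mathcal T
\]
in the variables $(\tau,p,q,y)$. We have to find a zero of $\Psi$ with $\tau\neq0$.

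For $\tau=0$, we have
\[
\Psi(0,p,q,y)=\big((\beta_i(y)F_i)_i,\ (E_i\alpha_i(y))_i,\ \mu(y)\big).
\]
Let $E_i^0,F_i^0$ be the values of $E_i,F_i$ at $p=q=0$. The image of $F_i^0$ lies in $M_i\subset\ker\beta_i(y^0)$, and $E_i^0$ vanishes on $S_i=\im\alpha_i(y^0)$. Hence $\Psi$ vanishes at the point $o=(0,0,0,y^0)$. Its derivative at $o$ in the direction $(\dot p,\dot q,\eta)\in\mathcal U$ has components
\[
\beta_i(y^0)\dot p_i+\beta_i(\eta)F_i^0,\qquad
\dot q_i\,\alpha_i(y^0)+E_i^0\alpha_i(\eta),\qquad
d\mu_{y^0}(\eta).
\]
This linear map $\mathcal U\to\mathcal T$ is surjective. Indeed, by Lemma \ref{simple}(ii) we can choose $\eta$ to give any third component. By \eqref{isos}, we can then choose $\dot p$ and $\dot q$ to give any first and second components.

It follows that $(\tau,\Psi):\A^1\times\mathcal U\to\A^1\times\mathcal T$ is smooth at $o$. By base change, $\tau:\Psi^{-1}(0)\to\A^1$ is smooth at $o$. Smooth morphisms are open, so $\Psi^{-1}(0)\cap\{\tau\neq0\}$ is non-empty. It has a $K$-point because $K$ is algebraically closed. At such a point, \eqref{ansatz} is the required dilation.
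\end{proof}

\begin{remark}\label{surjective}
The proof allows $V=0$. In this case it recovers the known fact that $\mu:\Rep(W)\to\End(W)_0$ is surjective for $Q$ and $W$ as in Lemma \ref{simple}.
\end{remark}

\section{Stability of deformed preprojective algebras}

We now take $Z$ and $Z'$ to be scalar at each vertex. Taking traces shows that the dimension vector of a $\Pi^\lambda(Q)$-module lies in the lattice
\[
L_\lambda=\{u\in\Z^I\mid\lambda\cdot u=0\}.
\]
So the number
\[
d_\lambda(v):=\min\{|u|\ \mid\ u\in\Z^I,\ v+u\in L_\lambda\}
\]
is a lower bound for $D_\lambda(x)$ whenever $x$ has dimension vector $v$. The next proposition gives a condition under which this is the only obstruction.

\begin{proposition}\label{twosided}
Let $Q$ be wild and suppose that $L_\lambda$ contains an interior vector $w^0$. Put $C=(2|H|+1)\big(1+(|H|+3)|w^0|\big)$. Then every representation $x$ of $\overline Q$ of dimension vector $v$ satisfies
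\[
\tfrac13\big(\df_\lambda(x)+d_\lambda(v)\big)\leq D_\lambda(x)\leq C\big(\df_\lambda(x)+d_\lambda(v)\big).
\]
\end{proposition}

\begin{proof}
The first inequality follows from \eqref{trivial} and $d_\lambda(v)\leq D_\lambda(x)$.

For the second, put $R=\df_\lambda(x)+d_\lambda(v)$. We may assume $R\geq1$. Choose $u$ with $v+u\in L_\lambda$ and $|u|\leq R$, and set
\[
w=u+(|H|+3)R\,w^0.
\]
Since $|\delta_i(u)|\leq(|H|+2)|u|$, we have
\[
w_i\geq2,\qquad\delta_i(w)\geq R\geq\df_\lambda(x),\qquad\lambda\cdot(v+w)=0.
\]
Theorem \ref{main}, with $Z_i=\lambda_i$ and $Z'_i=\lambda_i$, gives a dilation $\hat x$ with $\mu(\hat x)=\lambda$. The matrix $\hat x_h-x_h$ is supported on $w_{t(h)}$ rows and $w_{s(h)}$ columns. Therefore
\[
\dist(x,\hat x)\leq(2|H|+1)|w|\leq CR.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{deformed}]
(i) If $\lambda=0$, then $L_\lambda=\Z^I$ and $d_\lambda(v)=0$, so Proposition \ref{twosided} gives the result. If $K$ has characteristic $\ell>0$, then $\ell\Z^I\subset L_\lambda$. Hence $L_\lambda$ contains an interior vector and $d_\lambda(v)\leq\ell|I|$. For $\df_\lambda(x)\geq1$, the proposition gives
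\[
D_\lambda(x)\leq C(1+\ell|I|)\df_\lambda(x).
\]
For $\df_\lambda(x)=0$ there is nothing to prove.

(ii) We use the analogue of Calogero--Moser matrices, for which $[A,B]-1$ has rank one. Since the interior vectors span $\mathbb Q^I$, there is an interior vector $w$ with $\lambda\cdot w\neq0$. Fix $m\geq2$, a graded space $W$ of dimension vector $mw$, and an idempotent $\pi\in\End(W)$ of rank one. By Remark \ref{surjective}, there is an $x^{(m)}\in\Rep(W)$ with
\[
\mu(x^{(m)})=\lambda-m(\lambda\cdot w)\pi.
\]
Thus $\df_\lambda(x^{(m)})=1$. Because $K$ has characteristic zero, $w$ does not lie in the rational span of $L_\lambda$. So it has distance $c>0$ from the real span of $L_\lambda$ in the norm $|\cdot|$. We conclude that
\[
D_\lambda(x^{(m)})\geq d_\lambda(mw)\geq cm.
\]
As $m\to\infty$, this violates Definition \ref{stable} for any $\gamma<c/|w|$.
\end{proof}

For star-shaped quivers, Theorem \ref{deformed} has a consequence which can be stated without quivers. It applies, for instance, to the equations $X^2=Y^3=(X+Y)^7=0$.

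\begin{corollary}\label{stars}
Let $n_1,\ldots,n_k\geq2$ be integers with $\sum_j(1-1/n_j)>2$. There is a constant $C$ with the following property. Let $X_1,\ldots,X_k$ be $n\times n$ matrices and put
\[
r=\rk\Big(\sum_jX_j\Big)+\sum_j\rk\big(X_j^{n_j}\big).
\]
Then there are matrices $X'_1,\ldots,X'_k$ of a common size $n'$ such that
\[
\sum_jX'_j=0,\quad(X'_j)^{n_j}=0,\quad|n-n'|\leq Cr,\quad\rk(X_j-X'_j)\leq Cr.
\]
\end{corollary}

\begin{proof}
Let $Y_j$ be equal to $X_j$ on $\ker X_j^{n_j}$ and zero on a complement. Then $Y_j^{n_j}=0$, and both $Y_j-X_j$ and $\sum_jY_j$ have rank at most $r$.

Let $Q$ be the star with central vertex $0$ and vertices $(j,l)$ for $1\leq l<n_j$. Its arrows are $h_{j,l}:(j,l)\to(j,l-1)$, where $(j,0)$ means $0$. The inequality on the $n_j$ says that $Q$ is wild. Put $V_0=K^n$ and $V_{(j,l)}=\im Y_j^l$. Let $h_{j,l}$ act by inclusion and let $h_{j,l}^*$ act by $Y_j$. The resulting representation $x$ has $\mu(x)_0=\sum_jY_j$, and $\mu(x)$ vanishes at all other vertices. By Theorem \ref{deformed}, there is an $x'$ with $\mu(x')=0$ and $\dist(x,x')=O(r)$.

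Write $c_{j,l}$ and $c_{j,l}^*$ for the matrices by which $h_{j,l}$ and $h_{j,l}^*$ act in $x'$, and put $X'_j=c_{j,1}c_{j,1}^*$. These matrices sum to zero and satisfy the required estimates. The relations on the $j$th arm are
\[
c_{j,l}^*c_{j,l}=c_{j,l+1}c_{j,l+1}^*\quad(l<n_j-1),\qquad c_{j,n_j-1}^*c_{j,n_j-1}=0.
\]
Descending induction on $l$ gives $(c_{j,l}c_{j,l}^*)^{n_j-l+1}=0$. The case $l=1$ is $(X'_j)^{n_j}=0$.
\end{proof}

\section{Dynkin and Euclidean quivers}

\noindent\emph{Dynkin quivers.} In this case rank stability is known \cite{BBG}. We include a short argument in order to record the rate.

\begin{proposition}\label{dynkin}
If $Q$ is Dynkin, then $\Pi(Q)$ is rank-stable with a linear rate.
\end{proposition}

\begin{proof}
The algebra $\Pi(Q)$ is finite-dimensional \cite{GP} and graded by path length. So there is an $N$ such that every path of length $N$ in $\overline Q$ is a linear combination of elements $\sigma'\mu_i\sigma$. Here $\mu_i$ is the relation at the vertex $i$, and $\sigma,\sigma'$ are paths of length less than $N$.

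For $x\in\Rep(V)$, let $U\subset V$ be the common kernel of the operators $\mu(x)\sigma(x)$, where $\sigma$ runs over all paths of length less than $N$. This is a graded subspace of codimension $O(\df_0(x))$. Every path of length at least $N$ acts by zero on $U$. Hence $\mu(x)\sigma(x)U=0$ for \emph{all} paths $\sigma$. It follows that $U$ is a subrepresentation on which $\mu(x)$ vanishes. Let $x'$ be equal to $x$ on $U$ and zero on a graded complement. Then $\mu(x')=0$ and $\dist(x,x')\leq|H|\dim(V/U)$.
\end{proof}

\noindent\emph{Euclidean quivers.} These have no interior vectors, and the linear rate fails. We start with the quiver with one loop. The example is modelled on the fact that a square of side $m$ has area $m^2$ and perimeter $4m$.

\begin{lemma}\label{square}
For each $m\geq1$ there are matrices $A,B$ of size $8m^2$ such that $\rk[A,B]=1$ and $\rk[A^m,B^m]=m^2$.
\end{lemma}

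\begin{proof}
Let $R=K[\xi,\zeta]/(\xi^{2m},\zeta^{2m})$. Define a linear map $\phi:R\to R$ by
\[
\phi(\xi^a\zeta^b)=\begin{cases}\xi^a\zeta^m&\text{if }a\geq m\text{ and }b=m-1,\\ 0&\text{otherwise.}\end{cases}
\]
On $R\oplus R$ we take
\[
A=\begin{pmatrix}\xi&0\\0&\xi\end{pmatrix},\qquad
B=\begin{pmatrix}\zeta&\phi\\0&\zeta\end{pmatrix}.
\]
The only non-zero block of $[A,B]$ is $\xi\phi-\phi\xi$. It sends $\xi^{m-1}\zeta^{m-1}$ to $-\xi^m\zeta^m$ and kills all other monomials.

The upper right block of $B^m$ is $\Phi=\sum_{j=0}^{m-1}\zeta^j\phi\,\zeta^{m-1-j}$. It sends $\xi^a\zeta^b$ to $\xi^a\zeta^{b+m}$ if $a\geq m$ and $b<m$, and to zero otherwise. Therefore $\xi^m\Phi-\Phi\xi^m$ sends $\xi^a\zeta^b$ to $-\xi^{a+m}\zeta^{b+m}$ if $a,b<m$, and to zero otherwise. Its rank is $m^2$.
\end{proof}

We pass to the other Euclidean quivers by the McKay correspondence, in the following form \cite[Sect.~3]{CBH}. Let $\operatorname{char}K=0$ and let $Q$ be Euclidean. There is a finite subgroup $G\subset\mathrm{SL}_2(K)$ with irreducible representations $(N_i)_{i\in I}$, together with linear maps $\theta_h,\theta'_h:N_{s(h)}\to N_{t(h)}$, with the following property. For any graded space $V$, put $U=\bigoplus_iV_i\otimes N_i$. Then
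\begin{equation}\label{mckay}
x\longmapsto(A_x,B_x)=\Big(\sum_hx_h\otimes\theta_h,\ \sum_hx_h\otimes\theta'_h\Big)
\end{equation}
is an isomorphism from $\Rep(V)$ onto $\Hom_G(K^2\otimes U,U)$. Moreover, $[A_x,B_x]$ acts on $V_i\otimes N_i$ as a non-zero multiple of $\mu(x)_i\otimes1$.

\begin{proposition}\label{euclid}
Let $\operatorname{char}K=0$ and let $Q$ be Euclidean. For each $m\geq1$ there is a representation $x$ of $\overline Q$, of some dimension vector $v$, such that
\[
|v|\leq8|G|m^2,\qquad\df_0(x)\leq|G|,\qquad D_0(x)\geq\frac m{4|G|}.
\]
\end{proposition}

\begin{proof}
View the pair of Lemma \ref{square} as a linear map $T:K^2\otimes U_0\to U_0$. On $U=KG\otimes U_0$, consider the $G$-equivariant map
\[
K^2\otimes U\longrightarrow U,\qquad
z\otimes g\otimes u\longmapsto g\otimes T(g^{-1}z\otimes u).
\]
By \eqref{mckay} it corresponds to a representation $x$ with $|v|\leq\dim U=8|G|m^2$. The pair $(A_x,B_x)$ is a direct sum of $|G|$ transforms of $(A,B)$ by elements of $\mathrm{SL}_2(K)$, and one of the summands is $(A,B)$ itself. These transforms do not change the commutator. Hence
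\[
\df_0(x)\leq\rk[A_x,B_x]=|G|,\qquad\rk[A_x^m,B_x^m]\geq m^2.
\]

Now suppose $\mu(x')=0$ and put $D=\dist(x,x')$. After extending both by zero, $x$ and $x'$ act on the same graded space. Then $A_{x'}$ and $B_{x'}$ commute. By \eqref{mckay}, the matrices $A_x-A_{x'}$ and $B_x-B_{x'}$ have rank at most $|G|D$. The expression $[A_x^m,B_x^m]$ is a difference of two products of $2m$ factors. Replacing these factors one at a time by $A_{x'}$ or $B_{x'}$, we find
\[
m^2\leq\rk\big([A_x^m,B_x^m]-[A_{x'}^m,B_{x'}^m]\big)\leq4m|G|D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{trichotomy}]
The wild case is Theorem \ref{deformed}(i) and the Dynkin case is Proposition \ref{dynkin}. In the Euclidean case, Proposition \ref{euclid} gives representations for which $\df_0$ is bounded and $D_0$ is unbounded.
\end{proof}

\end{document}
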